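\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\TC}{\mathsf C}
\newcommand{\TQ}{\mathsf Q}
\newcommand{\Clop}{\operatorname{Clop}}

\title{The Measure Extension Problem for Convergence Groups\\
\Large An Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the separated Abelian convergence groups in which the
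Carath\'eodory extension theorem holds. No completeness, order or summation
principle is assumed. Extension of modular premeasures on all
$\sigma$-complete, lattice-$\sigma$-continuous pseudo-$D$-lattices is
equivalent to extension on algebras of sets. This is in turn equivalent to
extension on two fixed algebras: the clopen subsets of the Cantor set and the
intervals of the rationals. The rationals alone decide the question if the
convergence is analytic, or if it is finer than a metric convergence. For these
ranges the extension theorem holds exactly when every premeasure on the
rationals is the sum of its jumps. Complete groups of Baire functions show
that, in general, the Cantor test cannot be omitted or restricted to bounded
Borel rank. As applications, we remove finite-response reflection and summation
over arbitrary nets from Teixeira's modular existence theorem, and obtain
Wright's characterization for modular measures on pseudo-$D$-lattices.
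\end{abstract}

\tableofcontents

\section{Introduction}

A set function can have a countably additive extension only if it is countably
additive on its own domain and its values converge along monotone sequences.
For which ranges are these two conditions sufficient? Sion~\cite{Sion} showed
that they suffice in complete topological groups. Wright~\cite{Wright} showed
that, for positive measures in a Dedekind $\sigma$-complete vector lattice, they
suffice precisely when the lattice is weakly $\sigma$-distributive. Order
convergence is usually not topological, so neither theorem contains the other.

Teixeira~\cite{T} recently placed both theories in net convergence groups. He
proves extension under completeness, hereditary exhaustivity and three range
principles: reflection, closed summation and uniform closure. His theorem covers
modular measures on pseudo-$D$-lattices, where the topological case is due to
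Avallone, De Simone and Vitolo~\cite{ADV} and Weber~\cite{Weber18}. The
principles are sufficient conditions, and stronger ones are used for
pseudo-$D$-lattices than for Boolean domains. The characterization of the
convergences that admit extension is left open in~\cite[Section~13]{T}.

Theorem~\ref{main} gives such a characterization, and it has three parts. First,
the range alone matters: every group in which premeasures on algebras of sets
extend also admits modular extension on pseudo-$D$-lattices. Second, it suffices
to test two sample spaces, the Cantor set and the rationals. Third, the Cantor
test is redundant for every analytic convergence and for every convergence finer
than a metric one. In these ranges, if extension fails anywhere, then it already
fails on a countable set, where it concerns only the summation of point masses.
For the positive cone of a Dedekind $\sigma$-complete vector lattice, the
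rational test is equivalent to Wright's condition. It is thus a form of weak
$\sigma$-distributivity that needs no order.

The passage from the rationals to uncountable spaces uses a continuous map under
which countably many given compact sets acquire countable images. The rational
test then yields a distributive law. It also yields the whole Borel extension,
unless uncountably many disjoint compact sets have nonzero mass. This argument
is guided by the notions of calibration and thinness of Kechris, Louveau and
Woodin~\cite{KLW}. For analytic ranges we exclude such families by a variant of
Steel's retagging method~\cite{Steel}.

The passage to pseudo-$D$-lattices needs a different idea. For locally convex
ranges, Weber~\cite{Weber02} and Barbieri~\cite{Barbieri} represent modular
functions and measures by measures on Boolean algebras, using the topology of
the range. We use instead the interval algebra of a single chain. The
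Jordan--H\"older correspondences generate a countable Borel equivalence relation
on its Stone space. Nadkarni's theorem~\cite{Nadkarni} then produces real
dimension functions that detect the null sets, although the range may have no
nonzero real functional. The regulator method of Matthes, Wright and
Fremlin~\cite{Fremlin} completes the construction.

\section{Net convergence and the two tests}

We work in ZFC, with $\N=\{1,2,\ldots\}$. Throughout, $X$ is a separated Abelian
net convergence group in the sense of~\cite[Section~2]{T}. Only its convergent
sequences enter Theorem~\ref{main}. Their limits are unique, respect sums and
differences, and are unchanged by passing to a subsequence or by adding or
removing finitely many terms. Constant sequences converge to their values.

A \emph{range set} is a sequentially closed set $M\subseteq X$ containing $0$.
The principal case is $M=X$. Allowing subsets lets us treat positive cones at
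the same time.

The letter $L$ denotes a $\sigma$-complete, lattice-$\sigma$-continuous
pseudo-$D$-lattice. Thus $L$ is a pseudo-effect algebra whose order is a
$\sigma$-complete lattice in which $x_n\uparrow x$ implies
$x_n\wedge y\uparrow x\wedge y$. For $a\le b$, the residuals are defined by
$(b\backslash a)+a=b=a+(a/b)$, and $a^-=1\backslash a$, $a^\sim=a/1$. A
$D$-sublattice $A$ contains $0,1$ and is closed under the lattice operations,
residuals and defined sums. The least $D$-sublattice containing $A$ and closed
under countable joins and meets in $L$ is $\sigma_L(A)$. An algebra of subsets
of $\Omega$ is a $D$-sublattice of $\mathcal P(\Omega)$. We use four facts from
\cite[Lemmas~3.2 and~3.3, Theorems~3.13 and~3.18]{T}.
\begin{enumerate}
\item[(L1)] The maps $t\mapsto a+t$ and $t\mapsto t+a$ are order isomorphisms
of $[0,a^\sim]$ and $[0,a^-]$ onto $[a,1]$. The map $a\mapsto a^\sim$ is an
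order anti-automorphism. A sum remains defined, and decreases, when its terms
decrease. For $a\le b\le c$ one has $a/c=(a/b)+(b/c)$.
\item[(L2)] Meet and join are jointly sequentially order continuous.
\item[(L3)] The operation $\Delta(y,x)=y\wedge((y\vee x)\backslash x)$ increases
in $y$, decreases in $x$, and is jointly sequentially order continuous.
\item[(L4)] The least set containing $A$ and closed under monotone sequential
limits is $\sigma_L(A)$.
\end{enumerate}

\begin{definition}[Premeasures and measures]
An additive map $m:A\to X$ is \emph{modular} if
$m(a\vee b)+m(a\wedge b)=m(a)+m(b)$. It is \emph{strongly additive} if $m(a_n)$
converges for every monotone sequence in $A$. It is \emph{normal} if
$m(a_n)\to0$ whenever $a_n\downarrow0$ in $L$. A \emph{premeasure} is an
additive map with these three properties. An additive map on a Boolean algebra
is called a \emph{charge}, and is automatically modular. A \emph{measure} on
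$\sigma_L(A)$ is an additive map that preserves monotone sequential limits.
\end{definition}

The last condition is equivalent to $\sigma$-additivity~\cite[Lemma~3.5]{T}.
Strong additivity and normality are plainly necessary for extension to a
measure. By (L4), the extension is unique, and it takes values in every range
set containing $m(A)$. It is modular when $m$ is~\cite[Proposition~3.20]{T}.

\begin{definition}[The two tests]
Let $\mathcal I$ be the algebra of subsets of $Q=\mathbb Q\cap[0,1)$ generated
by the intervals $[r,s)$ with rational endpoints. For a range set $M$, consider
the following properties.

\emph{The Cantor test} $\TC(M)$: every strongly additive charge
$\Clop(2^\N)\to M$ extends to a Borel measure.

\emph{The rational test} $\TQ(M)$: every premeasure $\mathcal I\to M$ extends to
a measure on $\mathcal P(Q)$.
\end{definition}

A premeasure on $\mathcal I$ has jumps $j(q)=\lim_n m([q,q+1/n))$. The rational
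test says that $E\mapsto\sum_{q\in E}j(q)$ is a well-defined measure that agrees
with $m$ on intervals.

\begin{definition}[Two classes of ranges]
A range set $M$ is \emph{countably separated from zero} if
$M\setminus\{0\}=\bigcup_kM_k$, where no $M_k$ contains a sequence converging
to $0$. It is \emph{analytic} if it can be identified with a subset of a Polish
space $Z$ so that
\[
 \{((x_n),x)\in M^\N\times M:x_n\to x\text{ in }X\}
\]
is analytic in $Z^\N\times Z$.
\end{definition}

The first condition holds if convergence in $X$ implies convergence for some
metric. Examples are almost everywhere convergence on a probability space,
relative uniform convergence in a Banach lattice, weak convergence in a
separable Banach space, and continuous convergence of real functions on a
separable topological space.

We now state the main theorem. Its proof is completed in
Section~\ref{sec:extension}.

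\begin{theorem}[Characterization of extension]\label{main}
For every range set $M$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] For every $L$ and every $D$-sublattice $A\subseteq L$, each
premeasure $A\to M$ extends to a measure on $\sigma_L(A)$.
\item[\textup{(b)}] Every $M$-valued premeasure on an algebra of sets extends to
a measure on the generated $\sigma$-algebra.
\item[\textup{(c)}] Both $\TC(M)$ and $\TQ(M)$ hold.
\end{enumerate}
If $M$ is countably separated from zero, or if $M$ is analytic, these conditions
are also equivalent to
\begin{enumerate}
\item[\textup{(d)}] $\TQ(M)$ holds.
\end{enumerate}
\end{theorem}

\begin{definition}[Null sets and regulators]
Let $\mu$ be a measure on a $\sigma$-algebra of subsets of $\Omega$. A
measurable set is \emph{null} if $\mu$ vanishes on all its measurable subsets. A
\emph{regulator} is a family of measurable sets with $W_{i,k}\uparrow_k\Omega$
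for each $i\in\N$. For $\varphi\in\N^\N$, put
$W_\varphi=\bigcap_iW_{i,\varphi(i)}$. The measure is \emph{weakly distributive}
if, for every regulator, a measurable set $E$ is null as soon as every
$E\cap W_\varphi$ is null.
\end{definition}

The null sets form a $\sigma$-ideal. By uniqueness, $E$ is null if
$\mu(E\cap a)=0$ for all $a$ in a generating algebra.

\section{Compact decompositions and weak distributivity}\label{sec:compact}

In Sections~\ref{sec:compact}--\ref{sec:analytic} we assume $\TQ(M)$. A
\emph{compactum} is a zero-dimensional compact metrizable space. In these
sections, $K$ is a compactum and $m:\Clop(K)\to M$ is a strongly additive
charge.

For compact $F\subseteq K$, choose clopen sets $c_n\downarrow F$ and put
$m(F)=\lim_nm(c_n)\in M$. By compactness, two such sequences have subsequences
that interlace into one decreasing sequence. Hence the value is well defined. It
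is additive on finite disjoint unions of compact sets. If $\pi:K\to K'$ is a
continuous map of compacta, the charge $m\circ\pi^{-1}$ is strongly additive,
and its value at a compact set $F$ is $m(\pi^{-1}F)$.

Every open subset of $K$ is a countable disjoint union of clopen sets.
Consequently a countable union of compact sets $H_i$ is a countable disjoint
union of compact sets, each contained in some $H_i$.

\begin{definition}[Decompositions]
A $\sigma$-compact set $Y\subseteq K$ is \emph{full} if $m(F)=0$ for every
compact $F$ disjoint from $Y$. A \emph{decomposition} is a countable disjoint
family $\FF$ of compact sets whose union is full. It \emph{decides}
$E\subseteq K$ if each of its members is contained in $E$ or disjoint from $E$.
\end{definition}

\begin{lemma}[Countable full sets]\label{countable}
If $Y\subseteq K$ is countable and full, then $m$ extends to a Borel measure for
which $K\setminus Y$ is null.
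\end{lemma}

\begin{proof}
The Stone space $K_0$ of $\mathcal I$ is a Cantor set in which $Q$ is a
countable dense subset. Every compactum embeds in the Cantor set, and any
countable dense subset of the Cantor set can be carried onto any other by a
homeomorphism. We may therefore assume $K\subseteq K_0$ and $Y\subseteq Q$.

The charge $c\mapsto m(c\cap K)$ on $\mathcal I=\Clop(K_0)$ is strongly
additive. If $c_n$ decreases and $Q\cap\bigcap_nc_n=\varnothing$, then
$K\cap\bigcap_nc_n$ misses $Y$, so $m(c_n\cap K)\to0$. By $\TQ(M)$, the charge
extends to a measure $\nu$ on $\mathcal P(Q)$. The value
$\nu(\{q\})=m(\{q\}\cap K)$ is zero for $q\notin Y$. Thus
$E\mapsto\nu(E\cap Y)$ is the required extension.
\end{proof}

\begin{lemma}[Summation over a decomposition]\label{decomp}
For every decomposition $\FF$, the formula
\[
 \nu_\FF(E)=\sum_{F\in\FF,\ F\subseteq E}m(F)
\]
defines an $M$-valued measure on the $\sigma$-algebra of sets decided by $\FF$.
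It agrees with $m$ on all compact sets in that $\sigma$-algebra, including $K$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,\ldots$ be the nonempty members of $\FF$. If there are none, then
$m=0$. Give $K$ a metric $\rho$ with values in the countable compact set
$V=\{0,1,\frac12,\frac14,\ldots\}$. Put $\delta_1=1$ and
$\delta_n=\rho(F_n,\bigcup_{k<n}F_k)>0$. The coordinates
\[
 \pi_n(x)=\min\{\rho(x,F_n),\delta_n\}
\]
define a continuous map $\pi$ from $K$ into a countable power of $V$. On $F_k$
we have $\pi_n=\delta_n$ for all $n>k$, so $\pi(F_k)$ is countable. Also
$F_n=\{\pi_n=0\}$, so $F_n=\pi^{-1}\pi(F_n)$.

The countable set $\bigcup_n\pi(F_n)$ is full for $m\circ\pi^{-1}$. Let $\mu'$
be the measure supplied by Lemma~\ref{countable}. The sets $\pi(F_n)$ are
disjoint, and $\mu'(\pi(F_n))=m(F_n)$. Hence
$\nu_\FF(E)=\mu'(\bigcup_{F_n\subseteq E}\pi(F_n))$ is a measure, and
\begin{equation}\label{total}
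 m(K)=\sum_{F\in\FF}m(F).
\end{equation}
If a compact set $H$ is decided by $\FF$, then
$\{H\}\cup\{F\in\FF:F\cap H=\varnothing\}$ is also a decomposition. Applying
\eqref{total} to it gives $m(K)=m(H)+\nu_\FF(K\setminus H)$. Thus
$m(H)=\nu_\FF(H)$.
\end{proof}

\begin{lemma}[Restriction to a compact set]\label{restriction}
If $F_n\downarrow F$ are compact, then $m(F_n)\to m(F)$. For compact $H$, the
charge $m_H(c)=m(H\cap c)$ is strongly additive, and $m_H(F)=m(H\cap F)$ for all
compact $F$. For every decomposition $\FF$,
\begin{equation}\label{trace}
 m(H)=\sum_{F\in\FF}m(H\cap F).
\end{equation}
\end{lemma}

\begin{proof}
Partition each of $K\setminus F_1$ and $F_n\setminus F_{n+1}$ into countably
many compact sets. Together with $F$, these form a decomposition that decides
$F$ and every $F_n$. Lemma~\ref{decomp} gives the first assertion. Applied to
the sets $H\cap c_n$, it gives the assertions about $m_H$. A decomposition for
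$m$ is therefore one for $m_H$, and \eqref{total} gives \eqref{trace}.
\end{proof}

Let $P=(\N\cup\{\infty\})^\N$, and consider its compact subsets
\[
 Z_i=\{z:z(i)=\infty\},\qquad P_\varphi=\{z:z\le\varphi\}
 \qquad(i\in\N,\ \varphi\in\N^\N).
\]

\begin{lemma}[The distributive law]\label{law}
Let $K=P$. If $m$ vanishes on all compact subsets of every $Z_i$ and every
$P_\varphi$, then $m(P)=0$.
\end{lemma}

\begin{proof}
A compact set that misses $\bigcup_iZ_i$ lies in some $P_\varphi$. Thus
$\bigcup_iZ_i$ is full. It is the union of a decomposition each of whose members
lies in some $Z_i$. Apply \eqref{total}.
\end{proof}

\begin{proposition}[Weak distributivity]\label{wd}
Every $M$-valued measure $\mu$ on a $\sigma$-algebra of sets is weakly
distributive.
\end{proposition}

\begin{proof}
Suppose that all $E\cap W_\varphi$ are null. Define $g:\Omega\to P$ by
$g(x)(i)=\min\{k:x\in W_{i,k}\}$. Then $g^{-1}Z_i=\varnothing$ and
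$g^{-1}P_\varphi=W_\varphi$. Lemma~\ref{law} applies to the charge
$c\mapsto\mu(E\cap g^{-1}c)$ and gives $\mu(E)=0$. The same argument applies to
every measurable subset of $E$.
\end{proof}

\section{Boolean extension from the rationals}

Let $\DD$ be the family of sets decided by some decomposition. It contains every
compact set, since the complement can be partitioned into clopen sets.

If $\FF$ and $\GG$ are decompositions, so is
$\FF\wedge\GG=\{F\cap G:F\in\FF,\ G\in\GG\}$. Indeed, if a compact set $H$
misses its union, then each $H\cap F$ misses $\bigcup\GG$, and \eqref{trace}
gives $m(H)=0$. The measures $\nu_\FF$ and $\nu_{\FF\wedge\GG}$ agree on the
members of $\FF$ and vanish off $\bigcup\FF$. They therefore agree on all sets
decided by $\FF$. Consequently $\DD$ is an algebra, and the measures $\nu_\FF$
combine into a charge $\widehat m:\DD\to M$ that agrees with $m$ on compact
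sets.

\begin{definition}[Thin charges]
The charge $m$ is \emph{thin} if every disjoint family of compact sets with
nonzero values is countable.
\end{definition}

If $m$ is thin, so is each $m_H$. Moreover, every countable disjoint family of
compact sets can then be enlarged to a decomposition. It suffices to add a
maximal disjoint family of compact sets with nonzero values in the complement of
its union.

\begin{lemma}[Intersections of full sets]\label{intersection}
Let $m$ be thin and let $Y_1,Y_2,\ldots$ be full. If $m$ vanishes on all compact
subsets of $\bigcap_iY_i$, then $m(K)=0$.
\end{lemma}

\begin{proof}
We first show that $\widehat m$ is strongly additive. Let $E_n\in\DD$ be
disjoint, with $E_n$ decided by $\FF_n$. Let $E_n'$ be the union of the members
of $\FF_n$ contained in $E_n$. These members, taken over all $n$, form a
countable disjoint family. Enlarge it to a decomposition $\GG$. Then
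$\widehat m(E_n)=\nu_\GG(E_n')$, so $\sum_n\widehat m(E_n)$ converges.

Write $Y_i$ as the union of a decomposition, and let $W_{i,k}$ be the union of
its first $k$ members. Define $g:K\to P$ by $g(x)(i)=\min\{k:x\in W_{i,k}\}$,
with $\min\varnothing=\infty$. The finite intersections $c$ of sets of the form
$\{z:z(i)\le k\}$, including $P$ itself, generate $\Clop(P)$ and have compact
preimages under $g$. Hence $m'=\widehat m\circ g^{-1}$ is a strongly additive
$M$-valued charge on $\Clop(P)$. For each such $c$, Lemma~\ref{restriction}
gives
\begin{align*}
 m'(P_\varphi\cap c)
 &=\lim_nm\Bigl(g^{-1}c\cap\bigcap_{i\le n}W_{i,\varphi(i)}\Bigr)
  =m\Bigl(g^{-1}c\cap\bigcap_iW_{i,\varphi(i)}\Bigr)=0,\\
 m'(Z_i\cap c)
 &=\lim_k\bigl(m(g^{-1}c)-m(g^{-1}c\cap W_{i,k})\bigr)=0.
\end{align*}
By inclusion--exclusion, the charges $m'_{P_\varphi}$ and $m'_{Z_i}$ are zero.
Lemma~\ref{restriction}, applied to $m'$, shows that $m'$ vanishes on all
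compact subsets of $P_\varphi$ and $Z_i$. Lemma~\ref{law} now gives
$m(K)=m'(P)=0$.
\end{proof}

\begin{theorem}[Extension of thin charges]\label{thin}
If $m$ is thin, then $\DD$ is a $\sigma$-algebra and $\widehat m$ is a measure.
In particular, $m$ has a Borel extension.
\end{theorem}

\begin{proof}
Let $E_n\in\DD$ be disjoint, with $E_n$ decided by $\FF_n$. Consider the compact
sets with nonzero values that lie in one $E_n$ or miss all of them. Take a
maximal disjoint family $\GG$ of such sets. It is countable. We claim that it is
a decomposition.

Let $H$ be compact and disjoint from $\bigcup\GG$. By maximality, $m$ vanishes
on every compact subset of $H$ that lies in one $E_n$ or misses all of them. Let
$Y_n$ be the union of the members of $\FF_n$ that miss $E_n$. If a compact set
$G$ misses $Y_n$, then \eqref{trace} gives
\[
 m_H(G)=\sum_{F\in\FF_n,\ F\subseteq E_n}m(H\cap G\cap F)=0.
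\]
Thus $Y_n$ is full for $m_H$. A compact subset of $\bigcap_nY_n$ misses every
$E_n$, so $m_H$ vanishes on it. Lemma~\ref{intersection}, applied to $m_H$,
gives $m(H)=0$. This proves the claim.

The decomposition $\GG$ decides every $E_n$ and their union. Since $\nu_\GG$ is
a measure, the theorem follows.
\end{proof}

Write $\mathcal K(K)$ for the Polish space of compact subsets of $K$. The union
of a compact subfamily of $\mathcal K(K)$ is compact, and its complement can be
partitioned into clopen sets. Hence
\begin{equation}\label{compactfamily}
 \text{every countable compact disjoint family in $\mathcal K(K)$ is part of a
 decomposition.}
\end{equation}

\begin{proposition}[Countably separated ranges]\label{separated}
If $M$ is countably separated from zero, then $m$ is thin.
\end{proposition}

\begin{proof}
Otherwise there is an uncountable disjoint family whose values lie in a single
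$M_k$. Since $\mathcal K(K)$ is separable and metrizable, the family contains
distinct sets $F,F_1,F_2,\ldots$ with $F_n\to F$. By \eqref{compactfamily} and
Lemma~\ref{decomp}, the series $\sum_nm(F_n)$ converges. Thus $m(F_n)\to0$,
contrary to the choice of $M_k$.
\end{proof}

\section{Analytic ranges}\label{sec:analytic}

By \eqref{compactfamily}, masses can be summed over sets with countable closure.
We show that a Borel function of such sets cannot always detect the removal of
one point. The proof adapts the tagged conditions of Steel~\cite{Steel} and uses
only Baire category. For standard descriptive set theory we refer
to~\cite{Kechris}.

Let $\mathcal S$ be the set of injective sequences in $2^\N$ whose ranges have
countable closure.

\begin{lemma}[Removal of one point]\label{removal}
Let $B_k\subseteq(2^\N)^\N$, $k\in\N$, be Borel sets such that each
$B_k\cap\mathcal S$ is invariant under permutations of the coordinates. Then
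there is $(x_1,x_2,\ldots)\in\mathcal S$ such that, for all $k$,
\[
 (x_2,x_3,\ldots)\in B_k\quad\Longrightarrow\quad(x_1,x_2,\ldots)\in B_k.
\]
\end{lemma}

\begin{proof}
\emph{Conditions.} A condition $p$ is a finite set of pairwise incomparable
finite binary strings, called nodes, with the following data. Each node has a
countable ordinal as its \emph{tag}, and at least one tag is positive. Some
nodes have a \emph{label} in $\N\cup\{*\}$, and no label is used twice. Write
$q\le p$ if:
\begin{itemize}
\item every node of $q$ extends, or equals, a node of $p$;
\item every node of $p$ has exactly one extension in $q$ with the same tag,
called its \emph{heir}, and its other extensions have smaller tags;
\item the heir of a labelled node has the same label, and $*$ occurs in $q$ only
if it occurs in $p$.
\end{itemize}
This is a partial order, with countably many conditions below each $p$. Let
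$\Omega_p$ be the Polish space of sequences $p=p_1\ge p_2\ge\cdots$.

For comeagre many such sequences, the least length of a node tends to infinity,
every label in $\N$ is eventually used, and the successive heirs of each node
eventually receive a label. For the second requirement, note that a node of
positive tag can always be split into its heir and a new node of tag $0$. Each
label $i$ then determines a point $x_i\in2^\N$, and these points are distinct.

The set of labelled points is closed. Indeed, a point in its closure extends a
node of every $p_n$. The tags of these nodes do not increase, so they are
eventually constant. The nodes are then successive heirs, and they acquire a
label. Consequently $x=(x_i)_{i\in\N}$ belongs to $\mathcal S$. So does
$(x_*,x_1,x_2,\ldots)$ when $*$ occurs in $p$.

For Borel $B$, write $p\Vdash B$ if $x\in B$ for comeagre many sequences in
$\Omega_p$. The set of sequences with a given initial segment ending in $q$ is a
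copy of $\Omega_q$. It follows that the relation passes to smaller conditions,
and that
\[
 p\Vdash\textstyle\bigcap_nB'_n\iff p\Vdash B'_n\text{ for all }n,
 \qquad
 p\Vdash B^c\iff\text{no }q\le p\text{ satisfies }q\Vdash B.
\]
The second equivalence uses the Baire property.

\emph{Retagging.} Write $p\approx_\alpha p'$ if the two conditions have the same
nodes and the same labels from $\N$ on them, corresponding tags are equal or
both at least $\alpha$, and any node labelled $*$ in either condition has tag at
least $\alpha$. This symmetric relation becomes finer as $\alpha$ increases. We
claim that
\begin{equation}\label{retag}
 p\approx_\alpha p',\quad\delta<\alpha,\quad q\le p
 \quad\Longrightarrow\quad
 \exists r\le q\ \exists r'\le p':\ r\approx_\delta r'.
\end{equation}
Call a node $t$ of $p$ high if its tag is at least $\alpha$. For each high $t$,
replace its heir $u$ in $q$ by $u0$, which keeps the tag and any label of $u$,
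and by an unlabelled node $u1$ of tag $\delta$. This defines $r$.

Give $r'$ the same nodes and labels from $\N$ as $r$. Above the nodes of $p$
that are not high, copy the tags of $r$. Above a high node $t$, choose the heir
to be $u0$ if $t$ has a label in $\N$, and $u1$ otherwise. Give this heir the
tag of $t$ in $p'$, and also the label $*$ if $t$ has it in $p'$. For every
other node above $t$, replace its tag $\gamma$ in $r$ by
$\min\{\gamma,\delta\}$. Then $r'\le p'$ because $\delta<\alpha$. The nodes $u0$
and $u1$ have tags at least $\delta$ in both conditions, so
$r\approx_\delta r'$.

Next, for each Borel set $B$ there is a countable $\alpha$ such that
\begin{equation}\label{rank}
 p\approx_\alpha p'\quad\Longrightarrow\quad(p\Vdash B\iff p'\Vdash B).
\end{equation}
Let $B=\{x:x_i\text{ does not extend }s\}$. Then $p\Vdash B$ exactly when no
$q\le p$ has the label $i$ on a node extending $s$. By \eqref{retag},
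$\alpha=1$ works. For a countable intersection, take the supremum of the
ordinals. If $\alpha$ works for $B$, then \eqref{retag} shows that $\alpha+1$
works for $B^c$. These operations generate all Borel sets.

\emph{Conclusion.} Choose $\alpha\ge1$ satisfying \eqref{rank} for every $B_k$.
Let $p$ consist of the empty string, with tag $\alpha$ and label $*$. Suppose
the lemma fails. By the Baire category theorem, there are $k$ and $q\le p$ such
that, for comeagre many sequences in $\Omega_q$,
\[
 (x_1,x_2,\ldots)\in B_k,\qquad(x_*,x_1,x_2,\ldots)\notin B_k.
\]
Let $q'$ be $q$ with the label $*$ erased. Let $q''$ be $q$ with $*$ replaced by
an unused label $j\in\N$. Since $q\approx_\alpha q'\ge q''$, we have
$q''\Vdash B_k$.

On the other hand, take a bijection $\N\cup\{*\}\to\N$ that sends $*$ to $j$ and
fixes the other labels of $q$. It induces a homeomorphism
$\Omega_q\to\Omega_{q''}$. The sequence of points obtained in $\Omega_{q''}$ is
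a permutation of $(x_*,x_1,x_2,\ldots)$. Invariance gives $q''\Vdash B_k^c$, a
contradiction.
\end{proof}

\begin{proposition}[Analytic ranges]\label{analytic}
If $M$ is analytic, then $m$ is thin.
\end{proposition}

\begin{proof}
Regard $K$ as a subset of $2^\N$. Let $c_n(F)$ be the trace on $K$ of the union
of the cylinders of length $n$ that meet $F$. The map $F\mapsto m(c_n(F))$ is
locally constant on $\mathcal K(K)$, and $m(c_n(F))\to m(F)$. Hence
$F\mapsto m(F)$ has analytic graph, and $\mathcal A=\{F:m(F)\ne0\}$ is analytic.

We use the open colouring theorem for analytic sets~\cite{Feng}. It states that,
for an open graph on an analytic set, either the set is a countable union of
independent sets, or it contains a Cantor set of pairwise adjacent points.
Disjointness is an open graph on $\mathcal A$. If $m$ is not thin, the first
alternative is impossible. We obtain a continuous family $(F_t)_{t\in2^\N}$ of
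disjoint compact sets with $m(F_t)\ne0$.

Whenever the limit exists, put
\[
 S(t_1,t_2,\ldots)=\lim_nm(F_{t_1}\cup\cdots\cup F_{t_n}).
\]
This partial function has analytic graph. If $T\subseteq2^\N$ is countable and
compact, then \eqref{compactfamily} applies to $\{F_t:t\in T\}$. By
Lemma~\ref{decomp}, $S$ is therefore defined and permutation invariant on
$\mathcal S$. On that set,
\[
 S(t_1,t_2,\ldots)-S(t_2,t_3,\ldots)=m(F_{t_1})\ne0.
\]
Let $(O_k)$ be a countable base of $Z$. Lusin's separation theorem gives Borel
sets $B_k$ containing $S^{-1}(O_k)$ and disjoint from
$S^{-1}(Z\setminus O_k)$. These sets contradict Lemma~\ref{removal}.
\end{proof}

\section{The chain representation of a modular measure}\label{sec:chain}

We now drop the assumption $\TQ(M)$. In this section $A\subseteq L$ is a
countable $D$-sublattice, and $m:A\to X$ is additive, modular and not
identically zero.

Write $a\equiv b$ if $m$ is constant on $A\cap[a\wedge b,a\vee b]$. This is a
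lattice congruence with modular quotient; compare Fleischer and
Traynor~\cite{FT}. We recall the reason. Suppose $x\le y$ and $x\equiv y$. The
identity $m(w)=m(w\vee y)+m(w\wedge y)-m(y)$ shows that $x\vee t\equiv y\vee t$,
and that $x\equiv z$ whenever $y\le z$ and $y\equiv z$. The same identity with
$x$ in place of $y$ gives $x\wedge t\equiv y\wedge t$. These are the
Gr\"atzer--Schmidt conditions for a congruence. If $a\le c$, all elements
between $a\vee(b\wedge c)$ and $(a\vee b)\wedge c$ have the same join and the
same meet with $b$, and hence the same value. Thus $\Lambda=A/{\equiv}$ is a
modular lattice. We also write $m$ for the induced function on $\Lambda$.

Enumerate $A=\{a_1,a_2,\ldots\}$ and start with the chain $\{0,1\}$. At step
$n$, insert $(a_n\vee s)\wedge t$ between each pair of consecutive elements
$s<t$. From the union of these chains keep one representative of each class that
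occurs, including $0$ and $1$. The result is a chain $C\subseteq A$, which we
identify with its image in $\Lambda$.

Let $K$ be the Stone space of the interval algebra of $C$. It has clopen sets
$\widehat c$, strictly increasing in $c\in C$, with $\widehat0=\varnothing$ and
$\widehat1=K$. Every clopen set is a union of \emph{cells}
$\widehat c_i\setminus\widehat c_{i-1}$ of some finite subdivision
$0=c_0<\cdots<c_n=1$ in $C$. The \emph{chain charge} $m_C$ on $\Clop(K)$ is
defined by $m_C(\widehat c)=m(c)$.

\begin{lemma}[The chain charge]\label{chaincharge}
There is an increasing map $\tau:\Clop(K)\to A$ with $\tau(\varnothing)=0$ and
$m_C=m\circ\tau$. In particular, $m_C$ takes values in $m(A)$, and it is
strongly additive if $m$ is.
\end{lemma}

\begin{proof}
For a subdivision, (L1) gives $1=(c_0/c_1)+\cdots+(c_{n-1}/c_n)$. If $v$ is a
union of its cells, let $\tau(v)$ be the sum obtained by replacing the terms of
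the other cells by $0$. By (L1), this sum exists, is unchanged by refinement,
and increases with $v$. Additivity gives $m(\tau(v))=m_C(v)$.
\end{proof}

\begin{lemma}[Clopen representatives]\label{iota}
There is a strictly increasing map $\iota:\Lambda\to\Clop(K)$ such that
$m=m_C\circ\iota$ and $\iota(c)=\widehat c$ for $c\in C$. For every chain
$C'\subseteq\Lambda$, it is a lattice embedding on the sublattice generated by
$C\cup C'$.
\end{lemma}

\begin{proof}
Work in $\Lambda$. Say that $a$ is \emph{present} on $[s,t]$ if
$(a\vee s)\wedge t=t$, and \emph{absent} if $(a\vee s)\wedge t=s$. By
modularity, these conditions mean $t\le a\vee s$ and $a\wedge t\le s$,
respectively. Both pass to subintervals. With $u=(a\vee s)\wedge t$, the element
$a$ is present on $[s,u]$ and absent on $[u,t]$.

By the construction of $C$, each $a$ therefore has a subdivision for which every
$p_i(a)=(a\vee c_{i-1})\wedge c_i$ equals $c_{i-1}$ or $c_i$. Let $\iota(a)$ be
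the union of the cells on which $a$ is present. This is unchanged by refinement,
increases with $a$, and equals $\widehat c$ at $c\in C$. Since
$p_i(a)=(a\wedge c_i)\vee c_{i-1}$,
\[
 m_C(\iota(a))=\sum_i\bigl(m(p_i(a))-m(c_{i-1})\bigr)
 =\sum_i\bigl(m(a\wedge c_i)-m(a\wedge c_{i-1})\bigr)=m(a).
\]

Suppose $a\le b$ and $\iota(a)=\iota(b)$, and take a common subdivision. If
$a\wedge c_{i-1}=b\wedge c_{i-1}$, then the comparable elements $a\wedge c_i$
and $b\wedge c_i$ have the same meet and join with $c_{i-1}$. They are equal by
modularity. Induction gives $a=b$.

Two chains in a modular lattice generate a distributive
sublattice~\cite[Chapter~III]{Birkhoff}. On the sublattice generated by
$C\cup C'$, every $p_i$ is consequently a homomorphism, and so is $\iota$. A
strictly increasing lattice homomorphism is injective.
\end{proof}

For an interval $J=[s,t]$ of $\Lambda$, put $K_J=\iota(t)\setminus\iota(s)$.

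\begin{lemma}[Jordan--H\"older maps]\label{jh}
Let $\gamma:J=[s,t]\to J'=[s',t']$ be a lattice isomorphism with
$m(\gamma x)-m(s')=m(x)-m(s)$ for all $x\in J$. Then there is a homeomorphism
$K_J\to K_{J'}$ that preserves $m_C$.
\end{lemma}

\begin{proof}
Put $C_J=\{(c\vee s)\wedge t:c\in C\}$, and define $C_{J'}$ likewise. Let
$\Gamma\subseteq J$ be the sublattice generated by
$C_J\cup\gamma^{-1}(C_{J'})$. It lies in the sublattice generated by $C$ and the
chain $\gamma^{-1}(C_{J'})$, which contains $s$ and $t$. By Lemma~\ref{iota},
the map $x\mapsto\iota(x)\setminus\iota(s)$ embeds $\Gamma$ as a bounded
sublattice of $\Clop(K_J)$. It sends $(c\vee s)\wedge t$ to
$\widehat c\cap K_J$, so its image generates that algebra.

By symmetry, $x\mapsto\iota(\gamma x)\setminus\iota(s')$ embeds $\Gamma$ as a
generating bounded sublattice of $\Clop(K_{J'})$. The Boolean algebra generated
by a bounded distributive lattice is unique, so the two embeddings induce an
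isomorphism of these algebras. Both images of $x$ have charge $m(x)-m(s)$. Hence
the isomorphism preserves $m_C$, and Stone duality gives the homeomorphism.
\end{proof}

We also write $\iota$ for the composite $A\to\Lambda\to\Clop(K)$.

\begin{proposition}[Dimension functions]\label{dimension}
Suppose $m_C$ extends to a Borel measure $\mu$. There is a Borel family
$(e_z)_{z\in K}$ of Borel probability measures on $K$ such that:
\begin{enumerate}
\item[\textup{(i)}] a Borel set $E$ is $\mu$-null if and only if
$\{z:e_z(E)>0\}$ is $\mu$-null;
\item[\textup{(ii)}] each $e_z\circ\iota$ is increasing, additive and modular on
$A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a,b\in A$, consider the maps
\begin{equation}\label{moves}
 [a\wedge b,b]\to[a,a\vee b],\quad x\mapsto a\vee x,
 \qquad\qquad
 [0,b]\to[a,a+b],\quad x\mapsto a+x.
\end{equation}
Both preserve differences of values of $m$. The first is an isomorphism of
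intervals of $\Lambda$, by modularity. The second is an isomorphism of intervals
of $A$, by (L1). It preserves and reflects $\equiv$, so it too induces an
isomorphism in $\Lambda$.

Lemma~\ref{jh} gives countably many homeomorphisms between clopen subsets of
$K$. By uniqueness of extension, they preserve $\mu$. Let $R$ be the countable
Borel equivalence relation they generate. The saturation $[E]$ of a $\mu$-null
set is $\mu$-null. A Borel injection with graph in $R$ agrees, on the pieces of
a countable Borel partition, with compositions of these homeomorphisms and their
inverses. It therefore preserves $\mu$.

We claim that a Borel set $E$ which is null for every $R$-invariant probability
is $\mu$-null. The restriction of $R$ to $Y=[E]$ has no invariant probability.
Nadkarni's theorem (\cite{Nadkarni}; see \cite[Theorem~4.3.1]{BK}) then supplies
a Borel injection $f:Y\to Y$ that maps every class onto a proper subset of
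itself. For Borel $G\subseteq Y\setminus f(Y)$, the sets $f^n(G)$ are disjoint
and all have measure $\mu(G)$. The terms of a convergent series tend to zero, so
$\mu(G)=0$. Thus $Y\setminus f(Y)$ is $\mu$-null, and so is its saturation $Y$.
This proves the claim.

Since $m\ne0$, an invariant probability exists. We use the Farrell--Varadarajan
theorem~\cite[Theorem~3.3]{KM}. It gives a Borel map $z\mapsto e_z$ into the
ergodic invariant probabilities such that $p=\int e_z\,dp(z)$ for every
invariant probability $p$, and $e_z=p$ for $p$-almost every $z$ when $p$ is also
ergodic.

For ergodic $p$, the sets $\{z:e_z(E)>0\}$ and $[E]$ both have $p$-measure one
if $p(E)>0$, and both have $p$-measure zero otherwise. Their symmetric
difference is thus null for every invariant probability. By the claim, it is
$\mu$-null. This proves (i). Finally, $e_z(K_J)=e_z(K_{J'})$ for each pair of
intervals in \eqref{moves}. These equalities are the modularity and additivity
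in (ii).
\end{proof}

\section{Extension on pseudo-\texorpdfstring{$D$}{D}-lattices}
\label{sec:extension}

Write $A^\sigma$ for the set of suprema of increasing sequences in $A$, and
$A^\delta$ for the set of infima of decreasing sequences. By (L2), both are
sublattices of $L$.

\begin{theorem}[Transfer from the chain]\label{transfer}
Let $A$ and $m$ be as in Section~\ref{sec:chain}, and let $m$ be normal. If
$m_C$ extends to a weakly distributive Borel measure $\mu$, then $m$ extends to
a measure on $\sigma_L(A)$.
\end{theorem}

\begin{proof}
Let $\mathbb B$ be the algebra of Borel subsets of $K$ modulo $\mu$-null sets.
By Proposition~\ref{dimension}, each $\beta\in\mathbb B$ has a function
$e(\beta):z\mapsto e_z(\beta)$, defined $\mu$-almost everywhere. All relations
between these functions are understood almost everywhere. The map $e$ is
countably additive, and $e(\beta)=0$ implies $\beta=0$. Regard $\iota$ as a map
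into $\mathbb B$, and put $d=e\circ\iota$. We will extend $\iota$ to
$\sigma_L(A)$.

\emph{Normality.} Let $a_n\in A$ decrease to $0$ in $L$. Lemma~\ref{iota} gives
$\iota(a_n)\wedge\widehat c=\iota(a_n\wedge c)$ for $c\in C$. Hence
\[
 \mu\Bigl(\widehat c\wedge\bigwedge_n\iota(a_n)\Bigr)
 =\lim_nm(a_n\wedge c)=0\qquad(c\in C).
\]
It follows that $\bigwedge_n\iota(a_n)=0$, and so $d(a_n)\downarrow0$.

\emph{Comparison of monotone limits.} For sequences in $A$, we claim that
\begin{equation}\label{comparison}
 a_n\downarrow\ell,\quad b_n\uparrow u,\quad\ell\le u
 \quad\Longrightarrow\quad
 \bigwedge_n\iota(a_n)\le\bigvee_n\iota(b_n).
\end{equation}
For $x,y\in A$, put $r=(y\vee x)\backslash x$. Since $y\vee r\le y\vee x$,
\[
 d(\Delta(y,x))=d(y)+d(r)-d(y\vee r)\ge d(y)-d(x).
\]
Fix $k$. By (L2) and (L3),
$\Delta(a_n\vee b_k,b_n)\downarrow\Delta(\ell\vee b_k,u)=0$. Normality of $d$
gives $\inf_nd(a_n\vee b_k)\le\sup_nd(b_n)$. Since $\iota$ is increasing,
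\[
 e\Bigl(\bigwedge_n\iota(a_n)\setminus\bigvee_n\iota(b_n)\Bigr)
 \le\inf_nd(a_n\vee b_k)-d(b_k)\le\sup_nd(b_n)-d(b_k).
\]
Letting $k\to\infty$ proves \eqref{comparison}.

Put $\iota^+(u)=\bigvee_n\iota(b_n)$ on $A^\sigma$ and
$\iota^-(\ell)=\bigwedge_n\iota(a_n)$ on $A^\delta$. Applying
\eqref{comparison} with one constant sequence shows that both maps are well
defined and increasing. By (L2), the maps $d^\pm=e\circ\iota^\pm$ are modular.
If $u_i\uparrow u$ and $b_{i,n}\uparrow_nu_i$ with $b_{i,n}\in A$, then the
elements $\bigvee_{i\le n}b_{i,n}\le u_n$ increase to $u$. Thus $u\in A^\sigma$
and $\iota^+(u_i)\uparrow\iota^+(u)$. Dually, $\iota^-$ preserves decreasing
sequential limits.

\emph{Matched pairs.} Say that $x\in L$ is \emph{matched} with
$\beta\in\mathbb B$ if, for each $\varepsilon>0$, there is a regulator on $K$
with the following property. For each $\varphi$ there are $\ell\in A^\delta$ and
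$u\in A^\sigma$ such that
\begin{equation}\label{matched}
 \ell\le x\le u,\qquad\iota^-(\ell)\le\beta\le\iota^+(u),\qquad
 d^+(u)-d^-(\ell)\le\varepsilon\ \text{ on }W_\varphi.
\end{equation}
Each $a\in A$ is matched with $\iota(a)$.

Suppose that $x$ is matched with $\beta$ and $x\le v\in A^\sigma$. In
\eqref{matched} we have $\iota^-(\ell)\le\iota^+(v)$. Therefore
$e(\beta\setminus\iota^+(v))\le\varepsilon$ on every $W_\varphi$. By weak
distributivity, this inequality holds almost everywhere. Since $\varepsilon$ is
arbitrary,
\begin{equation}\label{upper}
 x\le v\in A^\sigma\quad\Longrightarrow\quad\beta\le\iota^+(v).
\end{equation}
Now let $x'\ge x$ be matched with $\beta'$. Apply \eqref{upper} to the upper
elements in \eqref{matched} for $x'$. This gives
$e(\beta\setminus\beta')\le\varepsilon$ on each of the corresponding sets
$W_\varphi$, and hence $\beta\le\beta'$. In particular, matches are unique.

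\emph{Monotone closure.} Let $x_n\uparrow x$, with $x_n$ matched with $\beta_n$.
The $\beta_n$ increase to some $\beta$. Represent them by Borel sets
$E_n\uparrow E$. Given $\varepsilon>0$, take a regulator for each
$(x_n,\beta_n)$ with error $\varepsilon2^{-n}$. Collect all their rows, together
with the row
\[
 W_k=\{z:e_z(E\setminus E_k)\le\varepsilon\},
\]
into one regulator. A selector $\varphi$ determines an integer $k$ and elements
$\ell_n,u_n$ as in \eqref{matched} for every $n$.

Put $v_n=u_1\vee\cdots\vee u_n$ and $u=\bigvee_nv_n$. Since
$x_n\le v_n\wedge u_{n+1}$, \eqref{upper} gives
$e(\beta_n)\le d^+(v_n\wedge u_{n+1})$. Modularity yields
\[
 d^+(v_{n+1})-e(\beta_{n+1})
 \le\bigl(d^+(v_n)-e(\beta_n)\bigr)+\bigl(d^+(u_{n+1})-e(\beta_{n+1})\bigr).
\]
Summing the errors and passing to the limit, we obtain on $W_\varphi$
\[
 d^+(u)\le e(\beta)+\varepsilon,\qquad
 d^-(\ell_k)\ge e(\beta_k)-\varepsilon\ge e(\beta)-2\varepsilon.
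\]
The pair $(\ell_k,u)$ satisfies \eqref{matched} for $(x,\beta)$ with error
$3\varepsilon$. Thus $x$ is matched with $\beta$. The order dual argument, which
interchanges $\iota^+$ and $\iota^-$, treats decreasing sequences.

By (L4), every $x\in\sigma_L(A)$ has a match $\iota(x)$, and the extended map
$\iota$ preserves monotone sequential limits. Hence $\bar m=\mu\circ\iota$
extends $m$ and preserves these limits.

\emph{Additivity.} Let $\mathcal G$ be the set of $x\in\sigma_L(A)$ such that
$\bar m(x+y)=\bar m(x)+\bar m(y)$ for all $y\le x^\sim$ in $\sigma_L(A)$. For
$x\in A$, the identity
\[
 \bar m\bigl(x+(y\wedge x^\sim)\bigr)=\bar m(x)+\bar m(y\wedge x^\sim)
\]
holds for $y\in A$. By (L1) and (L2), it passes to monotone limits in $y$. Thus
(L4) gives $A\subseteq\mathcal G$.

Let $x_n\in\mathcal G$ and $y\le x^\sim$. If $x_n\uparrow x$, then
$x_n+y\uparrow x+y$, so $x\in\mathcal G$. If $x_n\downarrow x$, put
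$y_k=y\wedge x_k^\sim$, so that $y_k\uparrow y$. For $n\ge k$, the sums
$x_n+y_k$ exist and decrease to $x+y_k$. Hence
$\bar m(x+y_k)=\bar m(x)+\bar m(y_k)$. Letting $k\to\infty$ gives
$x\in\mathcal G$. By (L4), $\bar m$ is additive.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are
specializations. Here a charge on $\Clop(2^\N)$ is normal by compactness.

Assume (c). Every nonempty compactum embeds in $2^\N$ as a retract, so the
conclusion of $\TC(M)$ holds on every compactum. Let $m:A\to M$ be a nonzero
premeasure with $A$ countable. By Lemma~\ref{chaincharge}, $m_C$ is strongly
additive and $M$-valued. It has a Borel extension, which is weakly distributive
by Proposition~\ref{wd}. Theorem~\ref{transfer} extends $m$.

For arbitrary $A$, every countable subset of $\sigma_L(A)$ lies in
$\sigma_L(A_0)$ for some countable $D$-sublattice $A_0\subseteq A$. The
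extensions to these domains are compatible by uniqueness. Their union is a
measure, which proves (a).

Finally, assume (d) and one of the two additional hypotheses. By
Proposition~\ref{separated} or Proposition~\ref{analytic}, every strongly
additive $M$-valued charge on $\Clop(2^\N)$ is thin. Theorem~\ref{thin} gives
$\TC(M)$.
\end{proof}

\section{Explicit extension corollaries}

We first use the terminology of~\cite[Section~2]{T}. The modular
theorem~\cite[Theorem~4.17]{T} assumes finite-response reflection $\mathsf F$
and closed summation $\mathsf S_{\rm all}$ over arbitrary directed sets. For the
existence of the extension, the weaker principles of the Boolean theorem
suffice.

\begin{corollary}[Block reflection and sequential summation]\label{weaker}
Let $m:A\to X$ be additive, modular, normal and uniformly hereditarily
exhaustive. Suppose that the stable hull $N$ of $m(A)$ is complete, that
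$N-N\subseteq D=-D$, and that $\mathsf B_\omega(D)$, $\mathsf S_{\rm seq}(D)$
and $\mathsf U(N)$ hold. Then $m$ extends to a modular measure on
$\sigma_L(A)$.
\end{corollary}

\begin{proof}
As above, we may assume that $A$ is countable and $m\ne0$. By
\cite[Proposition~2.13, Theorem~8.2 and Lemma~8.9]{T}, every normal, uniformly
hereditarily exhaustive $N$-valued charge on an algebra of sets extends to a
measure with the same properties.

Let $h_n\in\Clop(K)$ be disjoint, and put $v_n=h_1\cup\cdots\cup h_n$ and
$v_0=\varnothing$. With $\tau$ as in Lemma~\ref{chaincharge}, the elements
$r_n=\tau(v_{n-1})/\tau(v_n)$ form an ordered orthogonal sequence. For clopen
$c\subseteq h_n$, the value $m_C(c)$ equals the value of $m$ at
$\tau(v_{n-1})/\tau(v_{n-1}\cup c)\le r_n$. Thus $m_C$ is uniformly hereditarily
exhaustive, and it has a Borel extension $\mu$.

The proof of Proposition~\ref{wd} uses the rational test only through
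\eqref{total}. There it is applied to a normal charge of the form
$c\mapsto\mu(E\cap h^{-1}c)$, with $h$ Borel. Such a charge is $N$-valued and
uniformly hereditarily exhaustive, so it extends. Hence $\mu$ is weakly
distributive, and Theorem~\ref{transfer} applies.
\end{proof}

In particular, modular extension holds for uniformly hereditarily exhaustive
normal measures in the complete non-topological group
of~\cite[Proposition~8.14]{T}, where $\mathsf F$ fails.

\begin{corollary}[Wright's criterion on pseudo-$D$-lattices]\label{wright}
For a Dedekind $\sigma$-complete vector lattice $V$ with order convergence, the
following are equivalent: $V$ is weakly $\sigma$-distributive; $\TQ(V^+)$ holds;
for all $L$ and $A$, every additive, modular, normal map $A\to V^+$ extends to a
measure on $\sigma_L(A)$.
\end{corollary}

\begin{proof}
Positive additive maps are strongly additive. Wright's representation
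theorem~\cite{WrightRiesz} represents every positive linear map $C(2^\N)\to V$
by a Baire measure, and so gives $\TC(V^+)$. His
characterization~\cite{Wright} says that condition (b) for $V^+$ is equivalent
to weak $\sigma$-distributivity. Apply Theorem~\ref{main}.
\end{proof}

No countable sup property is needed here. The next corollary shows that, in a
countably separated range, the extension property forces every measure to be
controlled by a metric.

\begin{corollary}[Control submeasures]
Let $M$ be countably separated from zero and satisfy $\TQ(M)$. Every $M$-valued
measure $\mu$ on a $\sigma$-algebra of sets has the same null sets as some real
continuous submeasure.
\end{corollary}

\begin{proof}
The quotient by the null sets is weakly $\sigma$-distributive by
Proposition~\ref{wd}. Its nonzero elements are covered by the classes
$\{\beta:\mu(\beta')\in M_k\text{ for some }\beta'\le\beta\}$. No class contains
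an infinite disjoint family, since $\mu$ tends to zero on disjoint sequences.
The quotient thus satisfies the $\sigma$-finite chain condition, so it is
complete and weakly distributive. By Todorcevic's theorem~\cite{Todorcevic},
such an algebra carries a strictly positive continuous submeasure.
\end{proof}

\section{Independence of the two tests}

By Corollary~\ref{wright} and its proof, the positive cone of a Dedekind
$\sigma$-complete vector lattice that is not weakly $\sigma$-distributive passes
the Cantor test and fails the rational test. We now give examples in the other
direction.

For an algebra of sets $A$, put $A_0=A$. For $0<\alpha<\omega_1$, let $A_\alpha$
be the algebra of pointwise limits of sequences in $\bigcup_{\xi<\alpha}A_\xi$.
The union of these algebras is the generated $\sigma$-algebra.

\begin{theorem}[No test of bounded rank]\label{hierarchy}
For every countable ordinal $\alpha\ge1$ there is a complete separated Abelian
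net convergence group $X$ with the following properties. Every $X$-valued
premeasure on an algebra of sets $A$ extends to a premeasure on $A_\alpha$. In
particular, $\TQ(X)$ holds. However, $\TC(X)$ fails.
\end{theorem}

\begin{proof}
Choose a countable limit ordinal $\lambda>\alpha$ that is closed under addition.
Let $\BB_\xi$ be the vector lattice of real functions on $2^\N$ of Baire class
at most $\xi$, and put $X=\bigcup_{\xi<\lambda}\BB_\xi$. Declare $f_i\to f$ if
there are $\xi<\lambda$ and $g_n\in\BB_\xi$, decreasing pointwise to zero, such
that for each $n$ we eventually have $f_i\in\BB_\xi$ and $|f_i-f|\le g_n$.

This is a separated group convergence. A sequence converges exactly when it
converges pointwise and lies in a single $\BB_\xi$ with $\xi<\lambda$; take
$g_n=\sup_{k\ge n}|f_k-f|$. A Cauchy net has a tail in one $\BB_\xi$. Choose
increasing indices $i_n$ in that tail beyond which $|f_i-f_j|\le g_n$. Then
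$f=\lim_nf_{i_n}$ belongs to $\BB_{\xi+1}$, and $|f_i-f|\le g_n$ for $i\ge i_n$.
Thus $X$ is complete.

Let $m:A\to X$ be a premeasure. We claim that $m(A)\subseteq\BB_\beta$ for some
$\beta<\lambda$. Call $a$ unbounded if the Baire classes of the values $m(b)$,
$b\le a$, are cofinal in $\lambda$. Suppose that $a_1=1$ is unbounded, and
choose $\lambda_n\uparrow\lambda$. Given an unbounded $a_n$, take $b\le a_n$
such that the class of $m(b)$ exceeds both $\lambda_n$ and the class of
$m(a_n)$. Then $m(a_n\setminus b)$ has the same class as $m(b)$. One of $b$ and
$a_n\setminus b$ is unbounded; call it $a_{n+1}$. The sequence $(a_n)$
decreases, but its values have unbounded classes. This contradicts strong
additivity and proves the claim.

For each $t\in2^\N$, the real premeasure $a\mapsto m(a)(t)$ is bounded and
extends to a signed measure $\mu_t$. Dominated convergence and induction show
that $t\mapsto\mu_t(E)$ belongs to $\BB_{\beta+\xi}$ for $E\in A_\xi$. Since
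$\beta+\alpha<\lambda$, this defines an $X$-valued premeasure on $A_\alpha$. As
$\mathcal I_1=\mathcal P(Q)$, we obtain $\TQ(X)$.

The charge $c\mapsto\mathbf1_c$ on $\Clop(2^\N)$ is strongly additive. By
uniqueness at each point $t$, a Borel extension would have to be
$E\mapsto\mathbf1_E$. There are Borel sets whose indicators have Baire class at
least $\lambda$. Hence $\TC(X)$ fails.
\end{proof}

\section{Scope of the extension results}

Theorem~\ref{main} characterizes the existence of extensions for Boolean
premeasures and for modular premeasures on pseudo-$D$-lattices. The equivalence
of (a), (b) and (c) has no hypothesis on the range. The further reduction to the
rationals requires some hypothesis, and Theorem~\ref{hierarchy} shows that
completeness is not enough.

The criterion depends only on convergent sequences. It therefore makes no
assertion about the convergence of Sion's inner and outer nets, and
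Corollary~\ref{weaker} does not include that part of~\cite[Theorem~4.17]{T}.
Modularity is used throughout the chain representation, and nonmodular measures
are not treated here.

\begingroup
\small
\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{ADV}
A. Avallone, A. De Simone, and P. Vitolo, Extension of measures on
pseudo-$D$-lattices, \emph{Math. Slovaca} \textbf{66} (2016), 421--438.

\bibitem{Barbieri}
G. Barbieri, An extension theorem for modular measures on effect algebras,
\emph{Czechoslovak Math. J.} \textbf{59} (2009), 707--719.

\bibitem{BK}
H. Becker and A.~S. Kechris, \emph{The Descriptive Set Theory of Polish Group
Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press,
1996.

\bibitem{Birkhoff}
G. Birkhoff, \emph{Lattice Theory}, third edition, American Mathematical
Society, Providence, 1967.

\bibitem{Feng}
Q. Feng, Homogeneity for open partitions of pairs of reals,
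\emph{Trans. Amer. Math. Soc.} \textbf{339} (1993), 659--684.

\bibitem{FT}
I. Fleischer and T. Traynor, Group-valued modular functions,
\emph{Algebra Universalis} \textbf{14} (1982), 287--291.

\bibitem{Fremlin}
D.~H. Fremlin, A direct proof of the Matthes--Wright integral extension theorem,
\emph{J. London Math. Soc.} (2) \textbf{11} (1975), 276--284.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York,
1995.

\bibitem{KLW}
A.~S. Kechris, A. Louveau, and W.~H. Woodin, The structure of $\sigma$-ideals of
compact sets, \emph{Trans. Amer. Math. Soc.} \textbf{301} (1987), 263--288.

\bibitem{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in Orbit Equivalence}, Lecture
Notes in Math. 1852, Springer, Berlin, 2004.

\bibitem{Nadkarni}
M.~G. Nadkarni, On the existence of a finite invariant measure,
\emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{100} (1990), 203--220.

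\bibitem{Sion}
M. Sion, Outer measures with values in a topological group,
\emph{Proc. London Math. Soc.} (3) \textbf{19} (1969), 89--106.

\bibitem{Steel}
J.~R. Steel, Forcing with tagged trees, \emph{Ann. Math. Logic} \textbf{15}
(1978), 55--74.

\bibitem{T}
A. Reggiolli Teixeira, Measure theory in convergence spaces. Part I:
Sion--Carath\'eodory extension in net convergence groups, preprint,
arXiv:2610.12797, 2026.

\bibitem{Todorcevic}
S. Todorcevic, A problem of von Neumann and Maharam about algebras supporting
continuous submeasures, \emph{Fund. Math.} \textbf{183} (2004), 169--183.

\bibitem{Weber02}
H. Weber, Two extension theorems. Modular functions on complemented lattices,
\emph{Czechoslovak Math. J.} \textbf{52} (2002), 55--74.

\bibitem{Weber18}
H. Weber, Extension of modular functions and measures,
\emph{Ann. Mat. Pura Appl.} (4) \textbf{197} (2018), 761--774.

\bibitem{Wright}
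J.~D. Maitland Wright, The measure extension problem for vector lattices,
\emph{Ann. Inst. Fourier (Grenoble)} \textbf{21} (1971), no.~4, 65--85.

\bibitem{WrightRiesz}
J.~D. Maitland Wright, Vector lattice measures on locally compact spaces,
\emph{Math. Z.} \textbf{120} (1971), 193--203.

\end{thebibliography}
\endgroup
\end{document}
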